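\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{propintro}[theointro]{Proposition}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{note}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Shift}{\mathrm{Shift}}
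\newcommand{\Der}{\mathrm{Der}}
\DeclareMathOperator{\ad}{ad}

\title{Divided power Poisson algebras by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ikonicoff's characterisation of divided power Poisson algebras in characteristic $3$, and correct one sign in its statement. The proof works in every prime characteristic and gives a closed formula for the Frobenius of a product. It rests on the fact that an element of a free divided power algebra over an operad is determined by its derivative. We also recover the description of divided power algebras over a product of operads with distributive law.
\end{abstract}

\tableofcontents

\section{Introduction}

Cartan's divided power algebras \cite{Ca} have an analogue over every operad $\cP$ which is reduced, meaning that $\cP(0)=0$. Following Fresse \cite{Fr}, a divided power $\cP$-algebra is an algebra over the monad $\Gamma(\cP)$ given by
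\[
  \Gamma(\cP,V)=\bigoplus_{n\ge1}\bigl(\cP(n)\otimes V^{\otimes n}\bigr)^{\Sy_n}.
\]
The operad $\Com$ gives back Cartan's notion, and $\Lie$ gives restricted Lie algebras. Ikonicoff \cite{Ik} studied operads assembled by a distributive law, starting from the following statement.

\begin{propintro}[\ref{propdistr}]\label{A}
A distributive law between reduced operads $\cP$ and $\cQ$ induces one between the monads $\Gamma(\cP)$ and $\Gamma(\cQ)$. A $\Gamma(\cP\circ\cQ)$-algebra structure amounts to a $\Gamma(\cP)$-algebra structure and a $\Gamma(\cQ)$-algebra structure which are compatible with the induced law.
\end{propintro}

This statement is formal. The difficulty is to write down the compatibility, and the main case is the Poisson operad $\Pois=\Com\circ\Lie$. There, Fresse \cite{Fr} found relations in which the Frobenius of a product has the shape $F(ab)=\sum a^ib^j\Gamma_{i,j}$. The coefficients $\Gamma_{i,j}$, which also occur in Cohen's work \cite{Co}, were explicit only for $p=2$. The culminating theorem of \cite{Ik} gives them for $p=3$. Its proof uses Fresse's relations, a calculus of partitions, and an appendix in which an element of $\Pois(6)$ is expanded into several dozen terms and then summed over six cosets. Larger primes are left there to computer algebra.

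We prove the following directly. We write $s_i(x,y)$ for Jacobson's Lie polynomial, the coefficient of $t^{i-1}$ in $\ad_{tx+y}^{p-1}(x)$.

\begin{theointro}[\ref{theopois}]\label{B}
In characteristic $p>0$, a $\Gamma(\Pois)$-algebra is the same as a Poisson algebra with a divided $p$-th power $\gamma_p$ for its product and a Frobenius $F$ for its bracket, such that
\[
  [\gamma_p(a),b]=\frac{a^{p-1}}{(p-1)!}[a,b],\qquad
  F(ab)=-\sum_{i=1}^{p-1}\frac{(-a)^i}{i}\,s_i(b,ab),\qquad
  F(\gamma_p(a))=0.
\]
\end{theointro}

\begin{corointro}[\ref{cor3}]\label{C}
For $p=3$, the second relation is
\[
  F(ab)=ab^2\,[[b,a],a]+a^2b\,[[a,b],b]+ab\,[a,b]^2.
\]
\end{corointro}

In the arXiv text of \cite{Ik}, the last term has a minus sign. With that sign the relation is false, and Remark \ref{remsign} locates the slip. With this correction, the case $p=3$ of Theorem \ref{B} is Ikonicoff's theorem.

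The idea of the proof is as follows. Jacobson's formula expands $F((a+t)b)$ as a polynomial in a scalar $t$, with constant term $F(ab)$. One expects this polynomial to vanish at $t=-a$, although $-a$ is not a scalar. Its derivative with respect to $b$ is an iterated bracket of multiples of $a+t$, so the derivative does vanish at $t=-a$. In a free divided power algebra, this is enough. We use neither the results of \cite{Ik} nor Fresse's theorem on Poisson algebras. The only inputs to Theorem \ref{B} are the construction of the monad $\Gamma(\cP)$ and the known descriptions of $\Gamma(\Com)$- and $\Gamma(\Lie)$-algebras, on which \cite{Ik} also relies.

The closest other work concerns restricted Poisson algebras, which have a Frobenius but no divided powers. Bezrukavnikov and Kaledin \cite[Definition 1.8]{BK} define them by a formula for $F(ab)$ that is obtained implicitly from quantisation. For odd $p$, Bao, Ye and Zhang \cite[Section 3]{BYZ} show that this axiom is equivalent to $F(a^2)=2a^pF(a)$ and derive an explicit formula by polarising the square. In particular, the polynomial of Corollary \ref{C} appears in \cite[Remark 3.6(1)]{BYZ}. They also verify identities by differentiating them in a free Poisson algebra, where $p$-th powers must be treated separately \cite[Lemmas 2.5 and 4.5]{BYZ}. In both papers the product rule is an axiom, whereas here it has to be deduced from the monad. Differentiation of divided power operations is studied in \cite{Ik,IL,DFI}, and our Lemma \ref{lemkey} is a form of classical polarisation. Our contribution is to combine that lemma with the substitution $t=-a$.

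\paragraph*{Outline of the paper:}
Section \ref{secrec} states the results that we quote. Section \ref{secdistr} proves Proposition \ref{A} and a criterion for a list of relations to be complete (Lemma \ref{lemcomplete}). Section \ref{secder} proves the differentiation lemma (Lemma \ref{lemkey}) and recovers the theorems of \cite{Ik} on shifts and derivations. Section \ref{secpois} proves Theorem \ref{B} and Corollary \ref{C}, using only Section \ref{secrec} and those two lemmas. The separate theorem of \cite{Ik} on $p$-level algebras is not treated here.

\begin{note}
The base field is $\FF$. Symmetric sequences and operads are reduced, and $\circ$ is their composition product, as in \cite{LV}. Algebras are not assumed unital, and a factor $a^0$ is to be omitted. We write $\ad_x(y)=[x,y]$.
\end{note}

\section{Recollections about divided power algebras}\label{secrec}

This section recalls the construction of the monad $\Gamma(\cP)$ and its two classical examples.

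For symmetric sequences $\cM$ and $\cN$, there is an isomorphism
\[
  \theta\colon\Gamma(\cM,\Gamma(\cN,V))\longrightarrow\Gamma(\cM\circ\cN,V),
\]
which is natural, associative and unital \cite[Section 1.1]{Fr}. In other words, $\cM\mapsto\Gamma(\cM)$ is a strong monoidal functor from symmetric sequences to endofunctors of vector spaces. The map $\theta$ is obtained in two steps. One first collects the factors $V$ in
\[
  \cM(k)\otimes\bigl(\cN(n_1)\otimes V^{\otimes n_1}\bigr)\otimes\dots\otimes\bigl(\cN(n_k)\otimes V^{\otimes n_k}\bigr)
\]
into one $V^{\otimes n}$ and applies Frobenius reciprocity. One then identifies $\Sy_k$-invariants with coinvariants by the trace map, which is possible because $\Sy_k$ acts freely on the ordered partitions of $\{1,\dots,n\}$ into $k$ non-empty blocks. Both steps use $V^{\otimes n}$ only as a representation of $\Sy_n$. Hence $\theta$ commutes with the maps induced by any $\Sy_n$-equivariant endomorphisms of the spaces $V^{\otimes n}$.

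\begin{defi}[\cite{Fr}]
If $\cP$ is an operad with composition $\mu$, then $\Gamma(\cP)$ is a monad with multiplication $\Gamma(\mu)\theta$. Its algebras are the divided power $\cP$-algebras. We write $\alpha\colon\Gamma(\cP,A)\to A$ for the structure map of such an algebra. It has an underlying $\cP$-algebra, in which $x\in\cP(n)$ acts by
\[
  x(a_1,\dots,a_n)=\alpha\Bigl(\sum_{\sigma\in\Sy_n}\sigma(x\otimes a_1\otimes\dots\otimes a_n)\Bigr).
\]
\end{defi}

\begin{theo}[\cite{Fr,So}]\label{theoclassical}
Suppose that $\FF$ has characteristic $p>0$.
\begin{enumerate}[label=\alph*)]
\item A $\Gamma(\Com)$-algebra is a divided power algebra in Cartan's sense. Equivalently, it is a commutative associative algebra with a \emph{divided $p$-th power}: a map $\gamma_p$ such that $a^p=0$, $\gamma_p(ab)=0$, $\gamma_p(\lambda a)=\lambda^p\gamma_p(a)$ and
\begin{equation}\label{addgamma}
  \gamma_p(a+b)=\gamma_p(a)+\gamma_p(b)+\sum_{i=1}^{p-1}\frac{a^ib^{p-i}}{i!\,(p-i)!}.
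\end{equation}
\item A $\Gamma(\Lie)$-algebra is a restricted Lie algebra \cite{Ja}. That is, it is a Lie algebra (with $[a,a]=0$) with a \emph{Frobenius}: a map $F$ such that $\ad_{F(a)}=\ad_a^p$, $F(\lambda a)=\lambda^pF(a)$ and
\begin{equation}\label{addF}
  F(a+b)=F(a)+F(b)+\sum_{i=1}^{p-1}\frac{s_i(a,b)}{i}.
\end{equation}
\end{enumerate}
Under these identifications, $\gamma_p(a)=\alpha(X_p\otimes a^{\otimes p})$ and $F(a)=\alpha(L_p\otimes a^{\otimes p})$ for certain $\Sy_p$-invariant elements $X_p\in\Com(p)$ and $L_p\in\Lie(p)$.
\end{theo}

\section{Distributive laws and complete sets of relations}\label{secdistr}

This section contains the two formal statements about a product of operads. The first describes its divided power algebras abstractly, and the second recognises them from explicit relations.

Let $S$ and $T$ be monoids in a monoidal category. A distributive law is a map $\Lambda\colon TS\to ST$ compatible with the two units and the two multiplications. It makes $ST$ a monoid, with multiplication $(\mu_S\mu_T)(S\Lambda T)$, which receives monoid morphisms from $S$ and $T$. For monads, Beck \cite{Be} showed that an $ST$-algebra is an object $A$ with algebra structures $\alpha_S$ and $\alpha_T$ such that
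\begin{equation}\label{beck}
  \alpha_T\circ T(\alpha_S)=\alpha_S\circ S(\alpha_T)\circ\Lambda_A.
\end{equation}
We now fix a distributive law of operads $\Lambda\colon\cQ\circ\cP\to\cP\circ\cQ$.

\begin{prop}[{\cite[Section 7]{Ik}}]\label{propdistr}
The map $\tilde\Lambda=\theta^{-1}\Gamma(\Lambda)\theta$ is a distributive law of monads. A $\Gamma(\cP\circ\cQ)$-algebra is a vector space with structures of $\Gamma(\cP)$-algebra and of $\Gamma(\cQ)$-algebra which satisfy \eqref{beck} for $\tilde\Lambda$.
\end{prop}

\begin{proof}
The axioms of a distributive law and the multiplication of the composite monoid are written in terms of composition and the monoidal product, so a strong monoidal functor preserves them. Thus $\tilde\Lambda$ is a distributive law, and $\theta\colon\Gamma(\cP)\Gamma(\cQ)\to\Gamma(\cP\circ\cQ)$ is an isomorphism of monads. Beck's description now applies.
\end{proof}

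Let $R$ be a set of identities between $\Gamma(\cP)$- and $\Gamma(\cQ)$-operations. An \emph{$R$-algebra} is a vector space with both structures in which these identities hold.

\begin{lemm}\label{lemcomplete}
Assume that:
\begin{enumerate}[label=(\roman*)]
\item every $\Gamma(\cP\circ\cQ)$-algebra is an $R$-algebra;
\item in every $R$-algebra, the $\Gamma(\cP)$-subalgebra generated by a $\Gamma(\cQ)$-subalgebra is again a $\Gamma(\cQ)$-subalgebra.
\end{enumerate}
Then $\Gamma(\cP\circ\cQ)$-algebras and $R$-algebras form isomorphic categories.
\end{lemm}

\begin{proof}
The $R$-algebras form a variety, so they are the algebras over the free $R$-algebra monad $U$ on vector spaces. By (i) there is a morphism of monads $\pi\colon U\to\Gamma(\cP\circ\cQ)$. Consider
\[
  \Gamma(\cP,\Gamma(\cQ,V))\xrightarrow{\ j\ }U(V)\xrightarrow{\ \pi\ }\Gamma(\cP\circ\cQ,V),
\]
where $j$ evaluates the operations in $U(V)$. We have $\pi j=\theta$, since the inclusions of $\cP$ and $\cQ$ followed by composition give the identity map $\cP\circ\cQ\to(\cP\circ\cQ)\circ(\cP\circ\cQ)\to\cP\circ\cQ$. By (ii), the image of $j$ is an $R$-subalgebra containing $V$, so $j$ is surjective. As $\theta$ is bijective, so are $j$ and $\pi$.
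\end{proof}

\section{Derivations of divided power algebras}\label{secder}

This section shows that identities in a free divided power algebra can be checked after one differentiation.

For a linear map $f\colon V\to V$, let $\partial_f$ be the endomorphism of $\Gamma(\cM,V)$ induced by the $\Sy_n$-equivariant maps
\[
  v_1\otimes\dots\otimes v_n\longmapsto\sum_{i=1}^n v_1\otimes\dots\otimes f(v_i)\otimes\dots\otimes v_n.
\]

\begin{defi}\label{defder}
A \emph{divided derivation} of a $\Gamma(\cP)$-algebra $A$ is a linear map $d\colon A\to A$ such that $d\alpha=\alpha\partial_d$.
\end{defi}

This is the notion of \cite[Section 8]{Ik}, written without coordinates. Indeed, $\Gamma(\cP,A)$ is spanned by the tensors $\sum_{\sigma\in\Sy_n/H}\sigma(x\otimes a_1^{\otimes r_1}\otimes\dots\otimes a_s^{\otimes r_s})$, where $H=\Sy_{r_1}\times\dots\times\Sy_{r_s}$ and $x\in\cP(n)^H$, and the definition given there is the equation $d\alpha=\alpha\partial_d$ on these tensors. In particular, $d$ is a derivation of the underlying $\cP$-algebra.

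\begin{lemm}\label{lemkey}
Let $\cP$ be an operad and $f\colon V\to V$ a linear map.
\begin{enumerate}[label=\alph*)]
\item The map $\partial_f$ is a divided derivation of the free algebra $\Gamma(\cP,V)$.
\item Let $v\ne c$ be members of a basis of $V$, and suppose that $f$ sends $v$ to $c$ and the other basis vectors to $0$. Let $\xi\in\Gamma(\cP,V)$ be homogeneous of positive degree in $v$ and of degree $0$ in $c$. If $\partial_f\xi=0$, then $\xi=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
a) Put $d=\partial_f$. On $\Gamma(\cP,\Gamma(\cP,V))$, the map $\partial_d$ applies $f$ to each factor $V$ in turn and adds the results. Therefore $\theta\partial_d=\partial_f\theta$. The map $\Gamma(\mu)$ commutes with $\partial_f$, because it does not touch the factors $V$. Since $\alpha=\Gamma(\mu)\theta$, we get $\alpha\partial_d=d\alpha$.

b) Write $\xi=\sum_w x_w\otimes w$, where the $x_w$ lie in $\cP$ and $w$ runs over the words in the basis which contain $v$ but not $c$. Let $w'$ be $w$ with its first $v$ replaced by $c$. The coefficient of $w'$ in $\partial_f\xi$ is $x_w$, so $x_w=0$.
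\end{proof}

Two further theorems of \cite{Ik} can be read off in this language. Regard $\FF[d]$ as an operad concentrated in arity $1$, and identify $(\cP\circ\FF[d])(n)$ with $\cP(n)\otimes\FF[d_1,\dots,d_n]$. The operads $\Shift_{\cP}$ and $\Der_{\cP}$ are $\cP\circ\FF[d]$ with the distributive laws which send $d^j\otimes x$ to $x\otimes(d_1\cdots d_n)^j$ and to $x\otimes(d_1+\dots+d_n)^j$, respectively.

\begin{theo}[{\cite[Section 8]{Ik}}]
A $\Gamma(\Shift_{\cP})$-algebra is a $\Gamma(\cP)$-algebra with an endomorphism. A $\Gamma(\Der_{\cP})$-algebra is a $\Gamma(\cP)$-algebra with a divided derivation.
\end{theo}

\begin{proof}
A $\Gamma(\FF[d])$-algebra is a vector space with a linear operator $d$. In the two cases, the condition of Proposition \ref{propdistr} reads $d^j\alpha=\alpha\,\Gamma(\cP,d)^j$ and $d^j\alpha=\alpha\,\partial_d^{\,j}$ for all $j$. Each is equivalent to its case $j=1$.
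\end{proof}

\section{Divided power Poisson algebras in every characteristic}\label{secpois}

We now apply Lemmas \ref{lemcomplete} and \ref{lemkey} to $\Pois=\Com\circ\Lie$, whose distributive law is the Leibniz rule $[xy,z]=x[y,z]+y[x,z]$. The characteristic is $p>0$, so that $(p-1)!=-1$.

\begin{theo}\label{theopois}
A $\Gamma(\Pois)$-algebra is the same as a Poisson algebra with a divided $p$-th power $\gamma_p$ and a Frobenius $F$ such that, for all $a$ and $b$,
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $[\gamma_p(a),b]=-a^{p-1}[a,b]$,
\item\label{P2} $\displaystyle F(ab)=-\sum_{i=1}^{p-1}\frac{(-a)^i}{i}\,s_i(b,ab)$,
\item\label{P3} $F(\gamma_p(a))=0$.
\end{enumerate}
\end{theo}

\begin{proof}
By Theorem \ref{theoclassical}, it suffices to check the two hypotheses of Lemma \ref{lemcomplete}, where $R$ consists of the Leibniz rule and \ref{P1}--\ref{P3}.

\medskip
\noindent\emph{(i) The relations hold.} The Leibniz rule holds in the underlying $\Pois$-algebra. For the others, we may work in the free algebra $A=\Gamma(\Pois,V)$, where $V$ has basis $a,b,c$. Taking invariants commutes with field extension, so we may assume that $\FF$ is infinite.

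Let $\partial$ be a divided derivation of $A$. By definition, $\partial F(x)=\alpha\partial_{\partial}(L_p\otimes x^{\otimes p})$, which is the coefficient of $\lambda$ in the polynomial function $\lambda\mapsto F(\lambda\,\partial x+x)$. The same applies to $\gamma_p$. So \eqref{addgamma} and \eqref{addF} give
\begin{equation}\label{chain}
  \partial\gamma_p(x)=-x^{p-1}\partial x,\qquad \partial F(x)=\ad_x^{p-1}(\partial x).
\end{equation}
For $v\in\{a,b\}$, let $D_v$ be the divided derivation of Lemma \ref{lemkey} which sends $v$ to $c$ and the other two generators to $0$.

Both sides of \ref{P1} have degree $p$ in $a$, and
\[
  D_a[\gamma_p(a),b]=[-a^{p-1}c,b]=a^{p-2}c\,[a,b]-a^{p-1}[c,b]=D_a\bigl(-a^{p-1}[a,b]\bigr).
\]
So \ref{P1} holds by Lemma \ref{lemkey}. Thus $\ad_{\gamma_p(a)}=-a^{p-1}\ad_a$ in every $\Gamma(\Pois)$-algebra. Since $\ad_a$ commutes with multiplication by $a$, and $a^p=0$,
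\[
  D_aF(\gamma_p(a))=(-a^{p-1}\ad_a)^{p-1}(-a^{p-1}c)=(-a^{p-1})^p\ad_a^{p-1}(c)=0.
\]
So \ref{P3} holds by the same lemma.

For \ref{P2}, extend the product, the bracket and $D_b$ to $A[t]$ by $\FF[t]$-linearity. Put $u=a+t$ and
\[
  G(t)=F(ab)+\sum_{i=1}^{p-1}\frac{t^i}{i}\,s_i(b,ab)+t^pF(b)\in A[t].
\]
By \eqref{addF}, $G(\lambda)=F(\lambda b+ab)$ for every $\lambda\in\FF$. As $\FF$ is infinite, \eqref{chain} gives
\[
  D_bG(t)=\ad_{ub}^{p-1}(uc).
\]
The multiples of $u$ are closed under the bracket, because
\[
  [ux,uy]=u\bigl(u[x,y]+x[a,y]+y[x,a]\bigr).
\]
Hence $D_bG(t)$ lies in $uA[t]$, and it vanishes when $-a$ is substituted for $t$. This substitution commutes with $D_b$, since $D_ba=0$. Thus $D_b(G(-a))=0$. The element $G(-a)$ has degree $p$ in $b$ and degree $0$ in $c$, so $G(-a)=0$ by Lemma \ref{lemkey}. As $a^p=0$, this is \ref{P2}.

\medskip
\noindent\emph{(ii) The relations suffice.} Let $L$ be a restricted Lie subalgebra of an $R$-algebra, and let $B$ be the divided power subalgebra generated by $L$. For any $x$, the set $\{y\in B:[x,y]\in B\}$ is a divided power subalgebra, by the Leibniz rule and \ref{P1}. It therefore equals $B$ as soon as it contains $L$. Taking $x\in L$ gives $[L,B]\subseteq B$, and then taking $x\in B$ gives $[B,B]\subseteq B$.

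Finally, the set $\{y\in B:F(y)\in B\}$ contains $L$. It is a subspace by \eqref{addF} and the homogeneity of $F$. It is closed under products by \ref{P2}, and under $\gamma_p$ by \ref{P3}. So it equals $B$, and $B$ is a restricted Lie subalgebra.
\end{proof}

For $p=2$, relation \ref{P2} is Fresse's formula $F(ab)=a[ab,b]=ab[a,b]$. For $p=3$, we obtain the theorem of \cite[Section 10]{Ik}, with its sign corrected.

\begin{coro}\label{cor3}
In characteristic $3$, a $\Gamma(\Pois)$-algebra is the same as a Poisson algebra with a divided cube $\gamma_3$ and a Frobenius $F$ such that $[\gamma_3(a),b]=\frac{a^2}{2}[a,b]$, $F(\gamma_3(a))=0$ and
\[
  F(ab)=ab^2\,[[b,a],a]+a^2b\,[[a,b],b]+ab\,[a,b]^2.
\]
Thus $\Gamma_{1,1}=[a,b]^2$, $\Gamma_{1,2}=[[b,a],a]$, $\Gamma_{2,1}=[[a,b],b]$, and the other $\Gamma_{i,j}$ vanish.
\end{coro}

\begin{proof}
Put $z=[a,b]$ and $u=a+t$. The derivation $\ad_{ub}=u\ad_b+b\ad_a$ sends $b$ to $bz$, so
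\[
  s_1(b,ab)+t\,s_2(b,ab)=\ad_{ub}(bz)=bz^2+b^2[a,z]+(a+t)b[b,z].
\]
Relation \ref{P2} becomes
\[
  F(ab)=a\,s_1(b,ab)+a^2s_2(b,ab)=abz^2+ab^2[a,z]-a^2b[b,z].\qedhere
\]
\end{proof}

\begin{rema}\label{remsign}
The formula printed in \cite{Ik} has $-ab[a,b]^2$ as its last term, and the two formulas cannot both hold. Indeed, $a$, $b$ and $z=[a,b]$ are linearly independent in $\Gamma(\Lie,V)$, so $abz^2=2ab\gamma_2(z)$ is non-zero in the free divided power algebra $\Gamma(\Com,\Gamma(\Lie,V))\cong\Gamma(\Pois,V)$.

The sign enters in the evaluation of $\sum_{\sigma\in E}l_3\sigma$ in \cite[Appendix A]{Ik}. The $36$ terms displayed there are the $18$ monomials in the $\Sy_3\times\Sy_3$-orbit of $[a_1,a_2][a_3,a_4]a_5a_6$, each taken twice. Their sum is minus the sum over the orbit, but plus the sum over the group. It is recorded as minus the sum over the group.
\end{rema}

\begin{rema}\label{remgamma}
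Relation \ref{P2} gives the $\Gamma_{i,j}$ for every $p$. The Leibniz rule yields an expansion
\[
  \ad_{ub}^{p-1}(b)=\sum_{i\le p-2}\ \sum_j u^ib^jH_{i,j},
\]
where the $H_{i,j}$ are polynomials in brackets of $a$ and $b$ of length at least $2$. They do not depend on $t$, so the expansion can be carried out at $t=0$. The right-hand side of \ref{P2} is the formal integral of this expression from $t=-a$ to $t=0$. Hence $\Gamma_{i+1,j}=H_{i,j}/(i+1)$.
\end{rema}

\begin{ex}
Let $p=5$ and $X=\ad_{ab}$. Write $z=[a,b]$, $z_a=[a,z]$, $z_{ba}=[b,z_a]$, and so on, noting that $z_{ab}=z_{ba}$. From $Xa=-az$, $Xb=bz$ and $Xz=bz_a+az_b$ we get
\begin{align*}
  X^4b&=b\bigl(z^4+6z^2Xz+3(Xz)^2+4zX^2z+X^3z\bigr),\\
  X^2z&=z(bz_a-az_b)+b^2z_{aa}+2abz_{ab}+a^2z_{bb},\\
  X^3z&=z^2Xz+b^2z_a^2-a^2z_b^2+3z(b^2z_{aa}-a^2z_{bb})\\
      &\quad+b^3z_{aaa}+ab^2(z_{baa}+2z_{aab})+a^2b(z_{abb}+2z_{bba})+a^3z_{bbb}.
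\end{align*}
By Remark \ref{remgamma}, we obtain $F(ab)$ from $X^4b$ by replacing each factor $a^i$ with $a^{i+1}/(i+1)$:
\begin{align*}
  F(ab)=ab\bigl(&z^4+z^2(bz_a-az_b)-(bz_a+az_b)^2+2z(b^2z_{aa}+2abz_{ab}+a^2z_{bb})\\
  &+b^3z_{aaa}-2ab^2(z_{baa}+2z_{aab})+2a^2b(z_{abb}+2z_{bba})-a^3z_{bbb}\bigr).
\end{align*}
\end{ex}

\begin{thebibliography}{99}
\bibitem{BYZ} Y.-H. Bao, Y. Ye and J. J. Zhang, \emph{Restricted Poisson algebras}, Pacific J. Math. 289 (2017), no.~1. Numbering as in arXiv:1607.05958.
\bibitem{Be} J. Beck, \emph{Distributive laws}, in: Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. 80, Springer, 1969, 119--140.
\bibitem{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008), 409--438.
\bibitem{Ca} H. Cartan, \emph{Puissances divis\'ees}, S\'eminaire Henri Cartan 7 (1954--1955), expos\'e 7.
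\bibitem{Co} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976.
\bibitem{DFI} I. Dokas, M. Frankland and S. Ikonicoff, \emph{Quillen (co)homology of divided power algebras over an operad}, arXiv:2403.18049.
\bibitem{Fr} B. Fresse, \emph{On the homotopy of simplicial algebras over an operad}, Trans. Amer. Math. Soc. 352 (2000), 4113--4141.
\bibitem{Ik} S. Ikonicoff, \emph{Divided power algebras and distributive laws}, arXiv:2104.11736.
\bibitem{IL} S. Ikonicoff and J.-S. P. Lemay, \emph{Cartesian differential comonads and new models of Cartesian differential categories}, arXiv:2108.04304.
\bibitem{Ja} N. Jacobson, \emph{Lie Algebras}, Interscience, 1962.
\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. 346, Springer, 2012.
\bibitem{So} J.-P. Soublin, \emph{Puissances divis\'ees en caract\'eristique non nulle}, J. Algebra 110 (1987), 523--529.
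\end{thebibliography}
\end{document}
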